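# An elementary proof of the randomness steward theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoza and Klivans showed that an estimation algorithm with $n$ random bits and outputs in $\mathbb R^d$ can be run on $k$ adaptively chosen inputs using only $n+O(k\log(d+1)+\log k\cdot\log(1/\gamma))$ random bits. The error grows by a factor $O(d)$, and the total failure probability grows by $\gamma$. We give a short proof of the full theorem from Parseval's identity, Cauchy–Schwarz, and division of polynomials with remainder. It needs no extractors, entropy, decision trees or auxiliary steward, and it does not rely on a cited expander construction.

## 1. The theorem

Logarithms are base 2. A function $f:\{0,1\}^n\to\mathbb R^d$ is *$(\varepsilon,\delta)$-concentrated at* $\mu\in\mathbb R^d$ if $\Pr_x[\|f(x)-\mu\|_\infty>\varepsilon]\le\delta$.

An *owner* and a *steward* interact for $k$ rounds. In round $i$ the owner, knowing the earlier answers, chooses a function $f_i$ that is $(\varepsilon,\delta)$-concentrated at a point $\mu_i$. The steward is not told $\mu_i$. It evaluates $f_i$ at one point, hidden from the owner, and gives an answer $Y_i\in\mathbb R^d$. It is a *one-query $(\varepsilon',\delta')$-steward* if, for every owner,
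$$\Pr\Big[\max_i\|Y_i-\mu_i\|_\infty>\varepsilon'\Big]\le\delta'.$$

**Theorem** (Hoza–Klivans [HK, Theorem 1]). *For all integers $n,k,d\ge1$, all $\varepsilon,\delta>0$ and all $0<\gamma<1$, there is a one-query $\big((d+1)\varepsilon,\ k\delta+\gamma\big)$-steward that uses*
$$n+O\big(k\log(d+1)+(\log k)\log(1/\gamma)\big)$$
*random bits and runs in time $\mathrm{poly}(n,k,d,\log(1/\varepsilon),\log(1/\gamma))$.*

The case $\gamma\ge1$ is vacuous. Hoza and Klivans state the error as $O(\varepsilon d)$. As in their paper, we assume that arithmetic and rounding on the outputs of $f_i$ can be done efficiently.

### Previous work

To my knowledge, [HK] contains the only published proof, and its bounds are still the best known for an efficient steward with this error and failure probability. They improve on what follows from Impagliazzo–Zuckerman [IZ] and Saks–Zhou [SZ]. The proof shifts and rounds each output, builds a decision tree that certifies the interaction, and fools that tree with a variant of the Impagliazzo–Nisan–Wigderson generator [INW].

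Some ingredients have cleaner treatments elsewhere. Vander Woude, Dixon, Pavan, Radcliffe and Vinodchandran [VDPRV] isolated the property of the rounding that matters: every small ball has at most $d+1$ images. The INW generator can be analyzed with the expander mixing lemma in place of extractors; see [HH]. Explicit expanders have elementary analyses [GG, JM, Lee]. A proof assembled from these pieces still needs an expander construction, powering and the mixing lemma, a pseudorandom generator theorem, and a reduction from the steward to that theorem.

### What is new

There are two simplifications.

1. **One formula replaces the expander and extractor machinery.** Lemma 2 splits a random string into two nearly independent strings using two convolutions mod 2. Its proof is a single Fourier computation that gives any desired error directly, with no spectral gap to establish and amplify.

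2. **One induction replaces the certification tree and the generator theorem.** We bound the probability that round $i$ is the *first* to go wrong in the actual interaction. What happens after a failure is then irrelevant. We never construct a second interaction or compare two distributions.

The table uses the numbering of the arXiv version of [HK].

| Task | In [HK] | Here |
|---|---|---|
| Limit what the owner learns | Shift lemma; certification tree built from a second, many-query steward (Lemmas 1, 2) | Lemma 1 |
| Recycle randomness | Cited expander-based extractors; conversion to average-case extractors and an entropy chain rule from [DORS] (Lemmas 4, 5) | Lemma 2, proved in full |
| Handle $k$ rounds | Concatenation lemma; generator for block decision trees; transfer to the steward (Lemma 3, Theorem 2, Section 4) | The Claim in Section 4 |

Several ideas are borrowed. Lemma 1 is a version of the rounding in [HK], stated in the form of [VDPRV]. The doubling recursion comes from [INW], and its geometrically growing budget from [HK]. Analyzing two shears by Fourier expansion goes back to Margulis [Mar] and Gabber–Galil [GG], and the two-case use of Cauchy–Schwarz resembles Powers's averaging argument [Pow]. Up to constants, the *statement* of Lemma 2 follows from standard explicit expanders. I have not seen its construction or proof before.

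Sections 2–4 are the entire proof. Section 5 records a by-product.

## 2. Rounding

**Lemma 1.** *There is a map $R:\mathbb R^d\to\mathbb R^d$, computable with $O(d)$ arithmetic and rounding operations, such that $\|R(w)-w\|_\infty\le d\varepsilon$ for all $w$, and $R$ takes at most $d+1$ values on any closed $\ell_\infty$-ball of radius $\varepsilon$.*

*Proof.* Cut the line into cells $[2\varepsilon c,\,2\varepsilon(c+1))$, $c\in\mathbb Z$, and give cell $c$ the color $c\bmod(d+1)$. The $d$ coordinates of $w$ miss some color. Let $r(w)$ be the least such color. Deleting all cells of color $r(w)$ breaks the line into half-open intervals of length $2d\varepsilon$. Define $R(w)$ by moving each coordinate of $w$ to the midpoint of its interval.

Points in different intervals are more than $2\varepsilon$ apart. Two points of an $\varepsilon$-ball differ by at most $2\varepsilon$ in each coordinate. So on such a ball, $R(w)$ is determined by $r(w)$, which has $d+1$ possible values. ∎

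## 3. Splitting one random string into two

Write $\rho(A)=|A|/2^s$ for the density of a set $A\subseteq\{0,1\}^s$.

**Lemma 2.** *Let $s\ge2$ be even and let $t\ge1$ be an integer. There are maps $P,Q:\{0,1\}^{s+6t}\to\{0,1\}^s$, computable with $O(st)$ bit operations, with the following property. For uniform $z$, the string $P(z)$ is uniform, and for all $A,B\subseteq\{0,1\}^s$,*
$$\Pr[P(z)\in A,\ Q(z)\in B]\le\rho(A)\rho(B)+2^{1-t}.$$

*Proof.* Let $s=2m$. Read $z$ as three strings $x=(x_0,\dots,x_{m+2t-1})$, $y=(y_0,\dots,y_{m+2t-1})$ and $a=(a_1,\dots,a_{2t})$. Working mod 2, put
$$P(z)=\Big(x_i+\sum_{j=1}^{2t}a_jy_{i+j},\ \ y_i\Big)_{0\le i<m},\qquad Q(z)=\Big(y_i+\sum_{j=1}^{2t}a_jx_{i+j},\ \ x_i\Big)_{0\le i<m}.$$
The second components of $P(z)$ are uniform, and the first components are uniform given $a$ and $y$. So $P(z)$ is uniform.

Identify a string $u=(u_0,u_1,\dots)$ with the polynomial $\sum u_iT^i\in\mathbb F_2[T]$, and set $\deg0=-\infty$. In particular, $a=\sum_{j\ge1}a_jT^j$ is a multiple of $T$. Write $\langle u,x\rangle=\sum u_ix_i$. The characters of $\{0,1\}^s$ are
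$$\chi_{u,v}\big((p_i,q_i)_{i<m}\big)=(-1)^{\langle u,p\rangle+\langle v,q\rangle},\qquad \deg u,\ \deg v<m.$$
Since $\sum_{i,j}u_ia_jy_{i+j}=\langle au,y\rangle$, we have
$$\chi_{u,v}(P(z))=(-1)^{\langle u,x\rangle+\langle v+au,\,y\rangle},\qquad \chi_{w,v'}(Q(z))=(-1)^{\langle w,y\rangle+\langle v'+aw,\,x\rangle}.$$
All polynomials here have degree less than $m+2t$. Hence the product of these two signs, averaged over $x$ and $y$, is $1$ if $v=w+au$ and $v'=u+aw$, and is $0$ otherwise.

Expand $1_A=\sum\alpha(u,v)\chi_{u,v}$ and $1_B=\sum\beta(u,v)\chi_{u,v}$, and set $\alpha=\beta=0$ when an argument has degree at least $m$. Then $\alpha(0,0)=\rho(A)$ and $\beta(0,0)=\rho(B)$. By Parseval, $\sum\alpha^2\le1$ and $\sum\beta^2\le1$. Averaging also over the $4^t$ values of $a$ gives
$$\Pr[P(z)\in A,\ Q(z)\in B]=4^{-t}\sum_{a,u,w}\alpha(u,\,w+au)\,\beta(w,\,u+aw).\tag{1}$$
The terms with $u=w=0$ contribute $\rho(A)\rho(B)$.

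Now consider the triples $(a,u,w)$ with $u\ne0$ and $\deg w\le\deg u$.

- The pair $(u,\,w+au)$ determines the triple, because dividing $w+au$ by $Tu$ gives quotient $a/T$ and remainder $w$. So the squares of the $\alpha$-factors sum to at most $1$ over these triples.
- For each fixed $a$, the pair $(w,\,u+aw)$ determines $(u,w)$. So the squares of the $\beta$-factors sum to at most $4^t$.

By Cauchy–Schwarz, these triples contribute at most $4^{-t}\sqrt{4^t}=2^{-t}$ to (1). The remaining triples have $\deg u<\deg w$. They also contribute at most $2^{-t}$, by the same argument with $(u,\alpha)$ and $(w,\beta)$ exchanged. ∎

## 4. Proof of the theorem

### The steward

Put
$$h=\lceil\log k\rceil,\qquad b=\lceil\log(d+1)\rceil,\qquad g=2h+\lceil\log(1/\gamma)\rceil,\qquad t_j=2^jb+g+1.$$
Let $s_0$ be whichever of $n$ and $n+1$ is even, and let $s_{j+1}=s_j+6t_j$. Let $P_j,Q_j:\{0,1\}^{s_{j+1}}\to\{0,1\}^{s_j}$ be the maps of Lemma 2 with $t=t_j$.

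For a seed $z\in\{0,1\}^{s_j}$, define a procedure $S_j(z)$ that plays $2^j$ rounds:

- $S_0(z)$ evaluates the owner's function at the first $n$ bits of $z$, applies $R$, and answers with the result.
- $S_{j+1}(z)$ runs $S_j(P_j(z))$ and then $S_j(Q_j(z))$.

The steward picks $z\in\{0,1\}^{s_h}$ uniformly and plays the first $k$ rounds of $S_h(z)$. It makes one query per round.

### Cost

Since $2^h<2k$ and $h^2=O(k)$, the number of random bits is
$$s_h\le n+1+6\big(2^hb+h(g+1)\big)=n+O\big(k\log(d+1)+(\log k)\log(1/\gamma)\big).$$
The steward splits a seed fewer than $2k$ times, at a cost of $O(s_h^2)$ bit operations each, and it evaluates $R$ once per round. This gives the stated running time.

### Correctness

By fixing the owner's coins, we may assume she is deterministic, so that $(f_i,\mu_i)$ is a function of the earlier answers. We may also let her continue past round $k$, choosing constant functions.

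Call the answer in round $i$ *good* if it equals $R(w)$ for some $w$ with $\|w-\mu_i\|_\infty\le\varepsilon$, and *bad* otherwise. By Lemma 1, a good answer is within $(d+1)\varepsilon$ of $\mu_i$, and after any given history there are at most $d+1$ good answers. So a fixed owner has at most $(d+1)^\ell$ answer sequences of length $\ell$ in which every answer is good.

**Claim.** *For every deterministic owner and every $1\le i\le2^j$,*
$$\Pr_z\big[\text{the first bad answer of }S_j(z)\text{ occurs in round }i\big]\le\delta+j2^{-g}.$$

*Proof.* For $j=0$ this follows from the concentration of $f_1$. Assume the claim for $j$, and consider $S_{j+1}(z)$. If $i\le2^j$, the induction hypothesis applies directly, because $P_j(z)$ is uniform.

Suppose $i>2^j$. For each sequence $\tau$ of $2^j$ good answers, define two subsets of $\{0,1\}^{s_j}$:

- $A_\tau$ is the set of seeds on which $S_j$, playing the owner from the start, gives the answers $\tau$.
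- $B_\tau$ is the set of seeds on which $S_j$, playing the owner resumed after the history $\tau$, gives its first bad answer in its own round $i-2^j$.

The sets $A_\tau$ are disjoint, so $\sum_\tau\rho(A_\tau)\le1$. The resumed owner is itself a deterministic owner, so $\rho(B_\tau)\le\delta+j2^{-g}$ by induction.

The first bad answer of $S_{j+1}(z)$ occurs in round $i$ exactly when $P_j(z)\in A_\tau$ and $Q_j(z)\in B_\tau$ for some $\tau$. By Lemma 2, this has probability at most
$$\sum_\tau\Big(\rho(A_\tau)\rho(B_\tau)+2^{1-t_j}\Big)\ \le\ \delta+j2^{-g}+(d+1)^{2^j}2^{1-t_j}\ \le\ \delta+(j+1)2^{-g}.\tag{2}$$
This proves the Claim. ∎

Take $j=h$ and sum over $i\le k$. Since $kh\le4^h$, the probability that any of the $k$ answers is bad is at most
$$k\delta+kh\,2^{-g}\le k\delta+\gamma.$$
If no answer is bad, then $\|Y_i-\mu_i\|_\infty\le(d+1)\varepsilon$ for every $i$. This proves the theorem. ∎

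## 5. A by-product

In applications one can usually make $\delta$ small cheaply. The same induction then removes the factor $\log k$, if we start it from a block of rounds that share one query point. Reusing a point at the price of a union bound is the idea of [HK, Theorem 5].

**Proposition.** *For $0<\delta\le1$ there is an efficient one-query $\big((d+1)\varepsilon,\ 2k\sqrt\delta\big)$-steward that uses $n+O(k\log(d+1))$ random bits.*

*Proof.* Put $L=d+1$, and let $r$ be the largest integer in $\{0,\dots,h\}$ with $L^{2^r-1}\le\delta^{-1/2}$. Start the recursion at level $r$, with an even seed length $s_r\in\{n,n+1\}$. The procedure $S_r$ queries the first $n$ bits of its seed in all $2^r$ rounds and applies $R$ to each result. By a union bound over good histories, its first bad answer occurs in a given round with probability at most $L^{2^r-1}\delta\le\sqrt\delta$.

For $r\le j<h$, take $t_j=3\cdot2^jb+1$. The total seed length is then $n+O(k\log(d+1))$. As in (2), level $j$ adds at most $L^{2^j}2^{1-t_j}\le L^{-2^{j+1}}$ to the bound for each round. If $r=h$, nothing is added. Otherwise, by the maximality of $r$, the additions total at most
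$$2L^{-2^{r+1}}\le L^{-(2^{r+1}-1)}<\sqrt\delta.$$
Summing over the $k$ rounds gives failure probability at most $2k\sqrt\delta$. ∎

For example, the Goldreich–Wigderson sampler [GW, Theorem 6.5] efficiently estimates the acceptance probability of an $n$-input Boolean circuit to within $\varepsilon/2$, with failure probability $\eta$. It uses $O(\varepsilon^{-2}\log(1/\eta))$ evaluations and $n+O(\log(1/\eta))$ random bits.

Apply the Proposition to this sampler with $d=1$ and $\eta=(\delta/(2k))^2$. We obtain $\pm\varepsilon$ estimates for $k$ adaptively chosen circuits, with total failure probability at most $\delta$, using $O(\varepsilon^{-2}\log(k/\delta))$ evaluations per circuit and
$$n+O\big(k+\log(1/\delta)\big)$$
random bits. The bound in [HK, Corollary 1] is $n+O(k+(\log k)\log(1/\delta))$.
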